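\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\mmt}[3]{\langle #1,#2,#3\rangle}
\newcommand{\T}{^{\top}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\title{Computer-Free Lower Bounds for\\ Small Matrix Multiplication over $\F_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Wang proved by computer search that, over $\F_2$, the matrix multiplication
  formats $\mmt333$, $\mmt334$ and $\mmt344$ have bilinear complexity at least
  $20$, $25$ and $29$. We prove all three bounds by hand, using only linear
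  algebra and counting.

  An averaging argument finds an invertible input at which few products are
  active, and we change bases to make it the identity. A scheme of length $19$
  for $\mmt333$ then yields four linearly independent commuting idempotent
  $3\times3$ matrices, which cannot exist. A scheme of length $24$ for
  $\mmt334$ is excluded by a commutator identity. The third bound follows from
  the second by substitution.
\end{abstract}

\section{Introduction}\label{sec:intro}

A bilinear algorithm, or \emph{scheme}, of length $r$ for the format
$\mmt lmn$ over a field $\F$ is a list of matrices $U_i\in\F^{m\times l}$,
$V_i\in\F^{n\times m}$, $W_i\in\F^{l\times n}$ ($1\le i\le r$), its
\emph{factors}, such that
\begin{equation}\label{eq:scheme}
  XY=\sum_{i=1}^r u_i(X)\,v_i(Y)\,W_i
  \qquad\text{for all } X\in\F^{l\times m},\ Y\in\F^{m\times n},
\end{equation}
where $u_i(X)=\tr(U_iX)$ and $v_i(Y)=\tr(V_iY)$. The least possible length is
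the \emph{bilinear complexity}, or tensor rank, $\R(\mmt lmn)$. In this paper
$\F=\F_2$. The \emph{support} of an input $X$ is
$\supp X=\{i:u_i(X)=1\}$, and its \emph{weight} is $\wt X=|\supp X|$.

\subsection{Lower bounds for matrix multiplication}

Hopcroft and Kerr~\cite{hk} proved $\R(\mmt22n)=\lceil 7n/2\rceil$ and
$\R(\mmt233)=15$ over $\F_2$, and Ja'Ja' and Takche~\cite{jt} proved
$\R(\mmt234)\ge19$. Bl\"aser~\cite{b99,b03} obtained the lower bounds $19$,
$24$ and $28$ for $\mmt333$, $\mmt334$ and $\mmt344$ over every field.
Wang~\cite{w20} raised each of these by one over $\F_2$, using a dynamic
program over the orbits of subspaces of one argument.

The bound for $\mmt333$ over $\F_2$ was then raised to $21$ by Wang~\cite{w21}
and by S.~Yang et al.~\cite{yetal}, to $22$ by Rudich and Rousseau~\cite{rr},
and to the exact value $23$ by Tomar~\cite{tomar}. All these proofs rest on
machine computation. The bibliography of~\cite{perminov} also lists an October
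2026 work whose title announces the bound $21$ over every field. We have not
seen that work and cannot compare its proof with ours. (From $21$, plain
substitution gives only $24$ for $\mmt334$.)

For formats with a dimension equal to $2$ there are recent computer-free proofs
over every field, by J.~Yang~\cite{jyang} and by Tsyganov et
al.~\cite{tsyganov}. In particular, \cite{jyang} shows $\R(\mmt234)=20$ and
$\R(\mmt424)\ge25$. By substitution the latter gives another proof of Wang's
bound for $\mmt344$. The same step gives only $18$ for $\mmt333$ and $24$ for
$\mmt334$.

\subsection{Our contributions}

We give a self-contained proof of the main theorem of~\cite{w20}.

\begin{theorem}[Matrix multiplication]\label{thm:main}
  Over $\F_2$,
  \[
    \R(\mmt333)\ge20,\qquad \R(\mmt334)\ge25,\qquad \R(\mmt344)\ge29.
  \]
\end{theorem}

The proof has no orbit classification, table of bounds or certificate, and it
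assumes no earlier complexity bound. The classical bounds that it needs for
$\mmt22n$ and $\mmt23n$ are proved along the way. Table~\ref{tab:summary} shows
what is replaced. The contribution is the proof rather than the numbers, and we
do not treat the polynomial multiplication bounds of~\cite{w20}.

\begin{table}[ht]
  \centering
  \begin{tabular}{llll}
    \toprule
    bound & search time in~\cite{w20} & certificate in~\cite{w20} & proof here\\
    \midrule
    $\R(\mmt333)\ge20$ & $40$ min   & $32$ MiB  & Section~\ref{sec:333}\\
    $\R(\mmt334)\ge25$ & $4.6$ days & $600$ MiB & Section~\ref{sec:334}\\
    $\R(\mmt344)\ge29$ & $4.9$ hrs  & $500$ MiB & Section~\ref{sec:344}\\
    \bottomrule
  \end{tabular}
  \caption{The three bounds of Theorem~\ref{thm:main}.}
  \label{tab:summary}
\end{table}

The tools are known. Substitution goes back to Pan~\cite{pan}, and we use it in
the manner of Hopcroft and Kerr~\cite{hk} and Bl\"aser~\cite{b99,b03}. Reading
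a scheme as a linear code is due to Brockett and Dobkin~\cite{bd} and Lempel and
Winograd~\cite{lw}. Counting arguments of this kind for binary matrix
multiplication appear in \cite{jt,bshouty,shpilka}. Deleting the support of a
light codeword is the residual code construction of Griesmer~\cite{griesmer}.
Commutators were brought into rank bounds by Strassen~\cite{strassen} and applied
to matrix multiplication by Bl\"aser~\cite{b99}. The flattening in
Section~\ref{sec:toy} is the split flattening of~\cite{yetal}. To our knowledge,
what is new is the combination of these tools in Sections~\ref{sec:333}
and~\ref{sec:334}.

Section~\ref{sec:toy} treats the formats $\mmt22n$.
Section~\ref{sec:schemes} fixes notation, and Section~\ref{sec:techniques}
gives three general lemmas. Section~\ref{sec:23n} uses them to limit the factors
of rank one in a short scheme. Sections~\ref{sec:333}--\ref{sec:344} prove the
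three bounds of Theorem~\ref{thm:main}.

\section{A toy example: the formats \texorpdfstring{$\mmt22n$}{<2,2,n>}}
\label{sec:toy}

We begin with three bounds of Hopcroft and Kerr. The proof illustrates weights
and substitution, and the last two bounds are used later. We write $E_{ab}$ for
the matrix units.

\begin{lemma}[Hopcroft and Kerr~\cite{hk}]\label{lem:22n}
  $\R(\mmt22n)\ge\min(3n+2,\,4n-1)$. For $n=2,3,4$ this is $7$, $11$, $14$.
\end{lemma}

\begin{proof}
  Take a scheme of length $r\le4n-2$. We show that $r\ge3n+2$.

  Let $L_i$ be the map $Y\mapsto v_i(Y)W_i$, which has rank at most one.
  Putting $X=E_{ba}$ in~\eqref{eq:scheme} gives the identity of Kronecker products
  $\sum_iU_i\otimes L_i=\sum_{a,b}E_{ab}\otimes E_{ba}\otimes I_n$. The right
  side is a permutation matrix of order $4n$. Hence $\sum_i\rank U_i\ge4n$, and
  two of the $U_i$, say $U_1$ and $U_2$, are invertible. For invertible $P,Q$,
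  the matrices $(QU_iP^{-1},V_iQ^{-1},PW_i)$ again form a scheme. Since
  $\mathrm{GL}_2(\F)\cong S_3$, we may thus assume that $U_1=I$, and that
  either $U_2^3=I$ or $U_2=I+E_{12}$.

  Suppose $U_2^3=I$. The three involutions in $\mathrm{GL}_2(\F)$ have trace
  zero and are permuted by multiplication by $U_2$, so $u_1$ and $u_2$ vanish on
  them. They sum to zero, so each other index lies in at most two of their
  supports. Each has weight at least $2n$, since $Y\mapsto XY$ has rank $2n$ for
  invertible $X$. Thus $6n\le2(r-2)$.

  Suppose $U_2=I+E_{12}$. Then $u_1$ and $u_2$ vanish at $I$ and at $E_{12}$.
  Since $Y=\sum_{i\in\supp I}v_i(Y)W_i$, we can choose $n$ forms $v_i$ with
  $i\in\supp I$ that are independent on the matrices with zero second row. As
  $Y$ ranges over their common kernel, its second row is arbitrary, so the
  products $IY$ and $E_{12}Y$ span $\F^{2\times n}$. By~\eqref{eq:scheme} they
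  are combinations of the remaining $r-2-n$ matrices $W_i$. Thus $2n\le r-2-n$.
\end{proof}

\section{Schemes and symmetries}\label{sec:schemes}

Put $w_i(Z)=\tr(W_iZ)$ for $Z\in\F^{n\times l}$. Then \eqref{eq:scheme} is
equivalent to $\tr(XYZ)=\sum_iu_i(X)v_i(Y)w_i(Z)$, and hence to each of
\begin{equation}\label{eq:rotated}
  YZ=\sum_iv_i(Y)\,w_i(Z)\,U_i,\qquad ZX=\sum_iw_i(Z)\,u_i(X)\,V_i.
\end{equation}
The trace identity shows that schemes are carried to schemes by
\[
  (U,V,W)\mapsto(V,W,U),\quad
  (U,V,W)\mapsto(U\T,W\T,V\T),\quad
  (U,V,W)\mapsto(QUP^{-1},RVQ^{-1},PWR^{-1}),
\]
for invertible $P,Q,R$. These are the \emph{cyclic}, \emph{transpose} and
\emph{sandwich} symmetries. The first two permute the dimensions $l,m,n$
arbitrarily. When $l=m$, the third turns any chosen invertible input into $I$,
and it preserves the ranks and weights of inputs.

We may delete terms with a zero factor, and we may lengthen a scheme by writing
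a factor as a sum of two nonzero matrices. So to prove $\R>r$ it suffices to
exclude schemes of length exactly $r$ with nonzero factors. We assume from now
on that all factors are nonzero.

We write $\col X$ and $\row X$ for the column and row spaces of $X$. For
subspaces $H\subseteq\F^d$ and $H'\subseteq\F^e$, let $H\otimes H'$ be the span
of the matrices $xy\T$ with $x\in H$ and $y\in H'$. A \emph{strip} is a space
$x\otimes\F^e$ or $\F^d\otimes y$ given by one nonzero vector. If $xy\T$,
$x'y'^{\top}$ and their sum have rank one, then $x=x'$ or $y=y'$. Consequently:
\begin{equation}\label{eq:strip}
  \text{rank-one matrices whose pairwise sums have rank one lie in a common strip.}
\end{equation}
Indeed, if two of them share $x$ and differ in $y$, then no third one can share
$y$ with both, so all share $x$. The other case is symmetric.

\section{Three lower-bound techniques}\label{sec:techniques}

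\subsection{Weights}

\begin{lemma}[Weights]\label{lem:weight}
  Let $X$ have rank $\rho$. The $W_i$ with $i\in\supp X$ span a space containing
  $\col X\otimes\F^n$, and the $V_i$ with $i\in\supp X$ span a space containing
  $\F^n\otimes\row X$. In particular, $\wt X\ge\rho n$. If $\wt X\le\rho n+1$,
  then at least one of the two containments is an equality.
\end{lemma}

\begin{proof}
  The containments follow from \eqref{eq:scheme} and~\eqref{eq:rotated}. Let
  $\alpha$ and $\beta$ be the dimensions of the spans of these $V_i$ and $W_i$.
  The map $Y\mapsto XY$ has rank $\rho n$, and by~\eqref{eq:scheme} it factors
  through $\F^{\supp X}$ as a map of rank $\alpha$ followed by a map of rank
  $\beta$. Sylvester's inequality gives $\alpha+\beta\le\wt X+\rho n$. If this
  is at most $2\rho n+1$, then $\min(\alpha,\beta)=\rho n$.
\end{proof}

\subsection{Averaging}

\begin{lemma}[Averaging]\label{lem:average}
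  Let $l\in\{2,3\}$, and let $X$ be uniformly random among the $l\times3$
  matrices of rank $l$. If $U\in\F^{3\times l}$ has rank $1$, $2$ or $3$, then
  $\tr(UX)=1$ with probability $12/21$, $10/21$ or $11/21$, respectively.
\end{lemma}

\begin{proof}
  After changing bases, $\tr(UX)=x_{11}+\dots+x_{kk}$ with $k=\rank U$. Call the
  probability $p_k$. The first row of $X$ is a uniform nonzero vector, so
  $p_1=4/7$. The first two rows are a uniform pair of distinct nonzero vectors.
  Of the $49$ pairs of nonzero vectors, $24$ have $x_{11}+x_{22}=1$, and $4$ of
  those have equal entries. So $p_2=20/42$. Finally, there are $49$, $294$ and
  $168$ matrices $U\in\F^{3\times3}$ of rank $1$, $2$ and $3$, and each nonzero
  $X$ has $\tr(UX)=1$ for $256$ of them. So $49p_1+294p_2+168p_3=256$, which
  gives $p_3=11/21$.
\end{proof}

\subsection{Substitution}

\begin{lemma}[Substitution]\label{lem:sub}
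  Take a scheme of length $r$ whose format is a permutation of $\mmt def$, and a
  family of its factors that, after transposing if necessary, are $d\times e$
  matrices. Let $H\subseteq\F^d$ have dimension $h$. Suppose that $k$ members of
  the family lie in $H\otimes\F^e$, and that their span contains no strip
  $x\otimes\F^e$. Then
  \[
    r\ge k+hf+\R(\mmt{d-h}ef).
  \]
\end{lemma}

\begin{proof}
  By symmetry we may take the format to be $\mmt dfe$ and the family to be the
  $W_i$. Let $K$ index the $k$ given members. For nonzero $X\in H\otimes\F^f$,
  the space of all products $XY$ contains a strip $x\otimes\F^e$, so it is not
  contained in the span of the $W_i$ with $i\in K$. Hence $u_i(X)\ne0$ for some
  $i\notin K$. We can therefore choose a set $K'$ of $hf$ indices, disjoint from
  $K$, whose forms $u_i$ are independent on $H\otimes\F^f$.

  The common kernel of these forms is a complement of $H\otimes\F^f$. Restrict
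  $X$ to this kernel, and reduce the columns of $X$ and of $XY$ modulo $H$. This
  gives a scheme for $\mmt{d-h}fe$ in which the terms indexed by $K\cup K'$
  vanish.
\end{proof}

The condition on the span holds automatically when $k<e$. When $d-h=1$ we use
$\R(\mmt1ef)\ge ef$, which holds because the $e\times f$ factors must span
their whole space.

\section{Factors of rank one}\label{sec:23n}

The next two bounds are classical~\cite{hk,jt}. The lemmas above give them a
short proof.

\begin{lemma}\label{lem:23n}
  $\R(\mmt23n)\ge4n+3$ for $n=3,4$.
\end{lemma}

\begin{proof}
  We treat $n=3$ first and then $n=4$. Suppose there is a scheme of length
  $4n+2$. If some $U_i$ has rank one, then Lemmas~\ref{lem:sub}
  and~\ref{lem:22n} bound the length below by $1+n+\R(\mmt22n)\ge4n+3$. If some
  $W_i$ has rank one, then Lemma~\ref{lem:sub} gives
  $1+3+\R(\mmt23{n-1})\ge4n+3$. Here we use $\R(\mmt232)\ge11$ for $n=3$, and
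  the case $n=3$ for $n=4$. So all $U_i$ and $W_i$ have rank two.

  By Lemma~\ref{lem:average}, the inputs $X$ of rank two have average weight
  $\frac{10}{21}(4n+2)<2n+1$. So one of them has weight $2n$. By
  Lemma~\ref{lem:weight}, the $W_i$ with $i\in\supp X$ form a basis of
  $\F^{2\times n}$, and the corresponding $V_i$ form a basis of
  $\F^n\otimes\row X$.

  Fix $j\in\supp X$, and choose $Y$ with $XY=W_j$. Then $v_i(Y)=0$ for the other
  $2n-1$ indices $i\in\supp X$. If the span of those $V_i$ contained a strip
  $\F^n\otimes x$, then $x\T=a\T X$ for some $a\ne0$, and $0=x\T Y=a\T W_j$.
  This is impossible, since $W_j$ has rank two. So Lemma~\ref{lem:sub} applies
  to their transposes with $H=\row X$, and the length is at least
  $(2n-1)+4+2n=4n+3$, a contradiction.
\end{proof}

\begin{lemma}[One factor per strip]\label{lem:one}
  Let $n\in\{3,4\}$. In a scheme of length $5n+4$ for $\mmt33n$, each strip
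  contains $U_i$ for at most one index $i$. For $n=3$ the same holds for the
  $V_i$ and for the $W_i$.
\end{lemma}

\begin{proof}
  Otherwise Lemma~\ref{lem:sub}, with $h=1$ and $k=2$, bounds the length below by
  $2+n+\R(\mmt23n)\ge5n+5$.
\end{proof}

\section{The bound \texorpdfstring{$\R(\mmt333)\ge20$}{R(<3,3,3>) >= 20}}
\label{sec:333}

Suppose there is a scheme of length $19$ for $\mmt333$. We first improve the
weight bounds $3$ and $6$ that Lemma~\ref{lem:weight} gives for singular inputs.

\subsection{Weights of singular inputs}

\begin{lemma}\label{lem:58}
  Inputs of rank one have weight at least $5$, and inputs of rank two have
  weight at least $8$.
\end{lemma}

\begin{proof}
  If $X$ has rank one and $\wt X\le4$, then by Lemma~\ref{lem:weight} some of
  the $V_i$, or some of the $W_i$, span a strip. This contradicts
  Lemma~\ref{lem:one}.

  Let $X$ have rank two and $\wt X\le7$. By Lemma~\ref{lem:weight} and the
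  transpose symmetry, we may assume that the $W_i$ with $i\in\supp X$ span
  $B=\col X\otimes\F^3$. The words $c=(w_i(Z))_{i\in\supp X}$ then form a code
  $\mathcal C$ of dimension $6$ and length $6$ or $7$. By~\eqref{eq:rotated},
  $ZX=\sum_ic_iV_i$. The map $c\mapsto\sum_ic_iV_i$ is injective on $\mathcal C$,
  because $ZX=0$ implies that $\tr(WZ)=0$ for all $W\in B$.

  We claim that $\sum_ic_iV_i$ has rank one whenever $c\in\mathcal C$ is nonzero
  and has at least five zero coordinates. Otherwise $ZX$ has rank two, so
  $Zx\ne0$ for every nonzero $x\in\col X$. The space $\{W\in B:\tr(WZ)=0\}$ then
  contains five of the $W_i$ and no strip $x\otimes\F^3$. Lemma~\ref{lem:sub}
  with $H=\col X$ gives $19\ge5+6+9$, which is false.

  If $\wt X=6$, then $\mathcal C=\F^6$. By the claim, all six $V_i$ are rank-one
  matrices in $\F^3\otimes\row X$. As $\row X$ has only three nonzero vectors,
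  two of them share a strip, contrary to Lemma~\ref{lem:one}.

  If $\wt X=7$, then $\mathcal C=\{c:\sum_{i\in P}c_i=0\}$ for some
  $P\subseteq\supp X$. If two indices $i,j\in\supp X$ lie outside $P$, then
  $V_i$, $V_j$ and $V_i+V_j$ have rank one, contrary to \eqref{eq:strip} and
  Lemma~\ref{lem:one}. So $|P|\ge6$. Fix $j\in P$. The matrices $V_i+V_j$ with
  $i\in P\setminus\{j\}$ are linearly independent, and they and their pairwise
  sums have rank one. There are at least five of them, yet by~\eqref{eq:strip}
  they lie in a strip, which has dimension three.
\end{proof}

\subsection{The residual code}

Let $w$ be the least weight of an invertible input. Lemmas~\ref{lem:weight}
and~\ref{lem:average} give $9\le w\le\frac47\cdot19<11$. By the sandwich
symmetry we may assume that $\wt I=w$. Let $c(X)=(u_i(X))_{i\notin\supp I}$, and
let $s(X)$ be the number of ones in $c(X)$. On $\supp I$ exactly one of $u_i(X)$
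and $u_i(X+I)$ is $1$, and elsewhere they agree. So
\[
  w+2s(X)=\wt X+\wt(X+I).
\]
For $X\notin\{0,I\}$, the ranks of $X$ and $X+I$ are positive and add up to at
least $3$. By Lemma~\ref{lem:58},
\[
  w+2s(X)\ge
  \begin{cases}
    13  & \text{if the ranks are $1$ and $2$,}\\
    w+5 & \text{if the ranks are $1$ and $3$,}\\
    16  & \text{if both ranks are at least $2$.}
  \end{cases}
\]
Since $w\le10$, we get $s(X)\ge2$, with equality only in the first case. In that
case $\F^3=\ker X\oplus\ker(X+I)$. Thus
\begin{equation}\label{eq:idem}
  s(X)=2\quad\Longrightarrow\quad X^2=X.
\end{equation}

The map $c$ has kernel $\{0,I\}$. Its image is therefore a code of dimension $8$
and length $9$ or $10$, with no word of weight one. A parity-check matrix of this
code has either nine nonzero columns in $\F^1$ or ten nonzero columns in $\F^2$.
In both cases four columns are equal, say in positions $i_0,i_1,i_2,i_3$.

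For $a=1,2,3$, choose $X_a$ such that $c(X_a)$ has its ones exactly at $i_0$ and
$i_a$. By~\eqref{eq:idem}, each $X_a$ is idempotent, and so is each $X_a+X_b$.
Expanding $(X_a+X_b)^2$ gives $X_aX_b=X_bX_a$. Commuting idempotents are
simultaneously diagonalizable, so $I,X_1,X_2,X_3$ lie in a space of dimension
three. But they are linearly independent, because the $c(X_a)$ are independent
and $c(I)=0$. This contradiction proves $\R(\mmt333)\ge20$.\qed

\section{The bound \texorpdfstring{$\R(\mmt334)\ge25$}{R(<3,3,4>) >= 25}}
\label{sec:334}

Suppose there is a scheme of length $24$ for $\mmt334$. The seven strips
$x\otimes\F^3$ cover the matrices of rank one, so by Lemma~\ref{lem:one} at most
seven of the $U_i$ have rank one. By Lemma~\ref{lem:average}, the average weight
of an invertible input is at most $(7\cdot12+17\cdot11)/21<13$. Some invertible
input therefore has weight exactly $12$, and we may assume that it is $I$.

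Let $J=\supp I$, and let $J'$ be the set of the other twelve indices. Since
$Y=\sum_{i\in J}v_i(Y)W_i$ for all $Y$, the $W_i$ with $i\in J$ form a basis of
$\F^{3\times4}$, and
\begin{equation}\label{eq:dual}
  \tr(V_iW_j)=\delta_{ij}\qquad(i,j\in J).
\end{equation}
The transpose symmetry preserves this setting and exchanges the roles of the
$V_i$ and the $W_i$.

\subsection{Commutators}

Write $[M,X]=MX-XM$. We use the following consequence of the rational canonical
form. For a nonscalar $3\times3$ matrix $M$, the map $X\mapsto[M,X]$ has rank
$6$, unless $M=\lambda I+pq\T$, in which case it has rank $4$.

\begin{lemma}[Commutators]\label{lem:comm}
  Let $K\subseteq J'$ with $|K|\le2$, and suppose that $v_k(Y)=w_k(Z)=0$ for all
  $k\in J'\setminus K$. Then either $YZ$ is scalar, or $|K|=2$,
  $YZ=\lambda I+pq\T$ with $p,q\ne0$, and each $U_k$ with $k\in K$ has the form
  $pa\T+bq\T$.
\end{lemma}

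\begin{proof}
  Put $M=YZ$. Let $\mathcal U$ be the span of the $U_k$ with $k\in K$, and let
  $S$ be the common kernel of the corresponding forms $u_k$. For $X,X'\in S$,
  only indices in $J$ contribute to $XY$ in~\eqref{eq:scheme} and to $ZX'$
  in~\eqref{eq:rotated}. So by~\eqref{eq:dual},
  \[
    \tr(MX'X)=\tr(ZX'\cdot XY)=\sum_{i\in J}u_i(X)\,u_i(X')\,v_i(Y)\,w_i(Z).
  \]
  This is symmetric in $X$ and $X'$, so $\tr([M,X]X')=0$. Hence
  $[M,S]\subseteq\mathcal U$. As $S$ has codimension $\dim\mathcal U$, the map
  $X\mapsto[M,X]$ has rank at most $\dim[M,S]+\dim\mathcal U\le2|K|\le4$.
  If $M$ is not scalar, then equality holds throughout, $M=\lambda I+pq\T$, and
  $\mathcal U=[M,S]$. Finally, $[M,X]=p(q\T X)-(Xp)q\T$ has the stated form.
\end{proof}

\begin{lemma}\label{lem:key}
  Let $j\in J'$, and suppose that the eleven $W_k$ with $k\in J'\setminus\{j\}$
  are linearly independent. If $Y\ne0$ and $v_k(Y)=0$ for all
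  $k\in J'\setminus\{j\}$, then both $U_j$ and $Y$ have rank one.
\end{lemma}

\begin{proof}
  Let $\mathcal T$ be the span of the matrices $pq\T$ for which $U_j$ can be
  written as $pa\T+bq\T$. Extend the eleven $W_k$ to a basis, and let $Z$ run
  through the dual basis. Each such $Z$ has $w_k(Z)\ne0$ for at most one
  $k\in J'\setminus\{j\}$, so Lemma~\ref{lem:comm} applies with $K=\{j,k\}$ or
  $K=\{j\}$. It gives $YZ\in\F I+\mathcal T$. By linearity,
  \[
    \col Y\otimes\F^3\subseteq\F I+\mathcal T.
  \]
  In particular, for each nonzero $y\in\col Y$, the space $\mathcal T$ meets the
  strip $y\otimes\F^3$ in dimension at least two.

  If $U_j$ has rank three, then $\mathcal T=0$, a contradiction.

  If $U_j$ has rank two, then $\mathcal T\subseteq\col U_j\otimes\row U_j$, so
  $y\in\col U_j$. All matrices in $y\otimes\F^3$ and in $\mathcal T$ then have
  their columns in $\col U_j$, and $I$ does not. Hence
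  $y\otimes\F^3\subseteq\mathcal T$, which is impossible since
  $\row U_j\ne\F^3$.

  So $U_j=xz\T$ has rank one. Then $U_j=pa\T+bq\T$ with $p,q\neq0$ forces $p=x$
  or $q=z$, so $\mathcal T\subseteq x\otimes\F^3+\F^3\otimes z$. For $y\ne x$
  this space meets $y\otimes\F^3$ in dimension one. Thus $\col Y=\F x$.
\end{proof}

\subsection{The remaining twelve terms}

Suppose first that the $W_k$ with $k\in J'$ are linearly independent. Choose
$j\in J'$ with $\rank U_j\ge2$, which is possible since $12>7$. The eleven forms
$v_k$ with $k\in J'\setminus\{j\}$ have a common zero $Y\ne0$ in
$\F^{3\times4}$. This contradicts Lemma~\ref{lem:key}. So these $W_k$ are
dependent, and by symmetry so are the $V_k$ with $k\in J'$. That is, the spaces
\[
  \mathcal Y=\{Y:v_k(Y)=0\text{ for all }k\in J'\},\qquad
  \mathcal Z=\{Z:w_k(Z)=0\text{ for all }k\in J'\}
\]
are both nonzero.

For $Z\in\mathcal Z$ and $i\in J$, equations \eqref{eq:rotated}
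and~\eqref{eq:dual} give $W_iZ=w_i(Z)\,U_i$. This has two consequences.
\begin{enumerate}
  \item[(a)] No $Z\in\mathcal Z$ has rank one. Otherwise the matrices $W_iZ$
    with $i\in J$ span a strip, which then contains three of the $U_i$, contrary
    to Lemma~\ref{lem:one}. By symmetry, no $Y\in\mathcal Y$ has rank one.
  \item[(b)] A matrix $Z\in\mathcal Z$ is determined by $\col Z$. Indeed,
    $Z=\sum_{i\in J}w_i(Z)V_i$, and $w_i(Z)=1$ exactly when $W_i$ does not vanish
    on $\col Z$.
\end{enumerate}

Fix a nonzero $Y\in\mathcal Y$. By Lemma~\ref{lem:comm} with $K=\varnothing$,
the product $YZ$ is scalar for every $Z\in\mathcal Z$. Suppose that
$\dim\mathcal Z\ge2$. Then $YZ=0$ for some nonzero $Z\in\mathcal Z$, so
$\rank Y+\rank Z\le4$, and $\rank Y=2$ by~(a). A singular scalar matrix is zero,
so now $YZ=0$ for all $Z\in\mathcal Z$. By~(a), every nonzero $Z\in\mathcal Z$
then has the plane $\ker Y$ as its column space. This contradicts~(b).

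Hence $\dim\mathcal Z=1$, and the $W_k$ with $k\in J'$ span a space of dimension
eleven. Deleting a suitable index $j$ leaves them independent. By
Lemma~\ref{lem:key}, $Y$ has rank one, contrary to~(a). This proves
$\R(\mmt334)\ge25$.\qed

\section{The bound \texorpdfstring{$\R(\mmt344)\ge29$}{R(<3,4,4>) >= 29}}
\label{sec:344}

Lemma~\ref{lem:sub} with $(d,e,f)=(4,3,4)$, $h=1$ and $k=0$ gives
\[
  \R(\mmt344)\ge4+\R(\mmt334)\ge29.
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
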